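\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ms}{\mathsf}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\hy}{\operatorname{hy}}
\newcommand{\red}{\mathrm{red}}

\numberwithin{equation}{section}

\title[Super Lie groups through Maurer--Cartan forms]
{Super Lie groups over a complete field through Maurer--Cartan forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

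\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Hoshi, Masuoka and Takahashi on super Lie groups
over a complete field of characteristic $\ne 2$.
The equivalence between super Lie groups and Harish-Chandra pairs is deduced from the fact that
a flat $1$-form integrates uniquely in the odd directions.
Neither Hopf algebras nor the Poincar\'e--Birkhoff--Witt theorem are needed.
The theorem on homogeneous super-manifolds, including the lifting of trivializations,
follows from an explicit slice.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

\subsection{Aim and results}
Let $\Bbbk$ be a field of characteristic $\ne 2$ that is complete for a non-trivial absolute value.
Hoshi, Masuoka and Takahashi \cite{HMT} developed the theory of super Lie groups over $\Bbbk$ by
Hopf-algebraic methods, and proved two main theorems.
The first \cite[Theorem 6.3]{HMT} says that super Lie groups and Harish-Chandra pairs form equivalent categories.
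The second \cite[Theorem 7.3]{HMT} constructs the quotient $G/H$ and lifts every local trivialization of the
underlying classical bundle.

We prove both in the same generality, as Theorems \ref{thm:equivalence} and \ref{thm:quotient}.
No result of \cite{HMT} is used. We take from Serre's book \cite{S} the elementary properties of analytic
functions and, for the second theorem, the construction of quotients of ordinary Lie groups.
The super-geometry we need is set up in Section \ref{sec:preliminaries}.

\subsection{Super Lie groups and Harish-Chandra pairs}
These occupy Sections \ref{sec:groups} and \ref{sec:equivalence}.
The equivalence is due to Kostant \cite{Kostant} and Koszul \cite{Koszul} in the $C^\infty$ case.
For the complex analytic case see Vishnyakova \cite{V} and Carmeli and Fioresi \cite{CF}, and for the algebraic
case see Masuoka \cite{M1}.

The main difficulty is to build a group from a pair, and two methods are in use.
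Koszul's method, followed in \cite{HMT}, coinduces the structure sheaf from an enveloping algebra or a
hyper-super-algebra, and then verifies the Hopf axioms.
Gavarini's method \cite{G1,G2} defines the groups of points by generators and relations, and then establishes
a normal form for their elements. Masuoka and Shibata \cite{MS} simplified the latter by working with
group-like elements of the enveloping algebra.
Both methods depend on a theorem of Poincar\'e--Birkhoff--Witt type.

Here a point $g : S\to G$ of the group to be constructed is recorded by three data:
its restriction to $S_{\red}$, its adjoint action, and its logarithmic derivative $g^{-1}dg$.
The conditions on these data involve only the Harish-Chandra pair.
They say that the last two data form an automorphism of a certain Lie super-algebra, and that over $S_{\red}$
this automorphism comes from the first.
The triples therefore form a group, functorially in $S$, with no normal form or associativity to verify.
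A single result, Proposition \ref{prop:key}, shows that this group functor is representable, and also that
morphisms of pairs integrate uniquely.
The ordered product \eqref{eq:product} used along the way is modelled on Gavarini's factorization into odd
one-parameter elements.

\subsection{Quotients $G/H$}
Section \ref{sec:quotient} treats these, independently of the equivalence.
We use the familiar method of slices, for which no priority is claimed; see \cite{Kostant, FLV} for
quotients in the $C^\infty$ case, and \cite{M2} for recent work on principal bundles in the super context.
The lifting property holds because a slice can be written down over the whole domain of a classical section.

\subsection{Key proposition}
Proposition \ref{prop:key} is an odd counterpart of the theorem of Darboux and \'E.~Cartan that recovers a
map into a Lie group from its logarithmic derivative. Recovering the group itself from a flat coframe is also
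Cartan's idea; see \cite[Chapter 3]{Sh}.
Logarithmic derivatives are multiplied before the group is known to exist in the proof of Lie's third theorem by
Duistermaat and Kolk \cite[Section 1.14]{DK}.
On super-manifolds, a non-abelian Poincar\'e lemma is given by Voronov \cite{Vo}, and
parallelisms are studied by Ostermayr \cite{O}.

In the even directions these arguments require solving differential equations, and they fail in positive
characteristic. But a Harish-Chandra pair already supplies the even directions, and in an odd direction the
Taylor series stops after the linear term. For the abelian form of this phenomenon, in any characteristic, see
Polishchuk \cite{P}. Its use to prove the category equivalence appears to be new.

\section{Preliminaries}\label{sec:preliminaries}

We follow the usual sign rule, and write $|x|$ for the parity of $x$.
A Lie super-algebra is required to satisfy $[v,[v,v]]=0$ for odd $v$; this is automatic unless
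$\operatorname{char}\Bbbk=3$.

\subsection{Super-manifolds}
Manifolds and Lie groups are analytic over $\Bbbk$ in the sense of \cite[Part II]{S}, with no separation or
countability assumption. A \emph{super-manifold} $X=(|X|,\cO_X)$ is a space with a sheaf of super-commutative
$\Bbbk$-algebras that is locally isomorphic to a \emph{chart}
\[
U\times \Bbbk^{0|n}=\big(U,\ \cF_U\otimes\wedge(\theta_1,\dots,\theta_n)\big).
\]
Here $U\subset\Bbbk^m$ is open and $\cF_U$ is its sheaf of analytic functions.
The ideal generated by the odd functions defines a manifold $X_{\red}\subset X$, through which every morphism
from a manifold to $X$ factors. We recall a standard fact; cf.\ \cite{DM}.

\begin{lemma}\label{lem:chart}
Pulling back the coordinates identifies the morphisms $S\to U\times\Bbbk^{0|n}$ with the tuples of $m$ even
and $n$ odd functions on $S$ whose even members jointly take their values in $U$.
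\end{lemma}

\begin{proof}
Each stalk is local with residue field $\Bbbk$, its maximal ideal $\m$ satisfies $\bigcap_j\m^j=0$, and the
polynomials in the coordinates are $\m$-adically dense in it. Since $\Bbbk$-algebra maps between stalks are local,
a morphism is determined by its tuple.

Conversely, on a chart of $S$ write the even part of a tuple as $a+\nu$, with $a$ an ordinary analytic map
and $\nu$ nilpotent. Pull back an analytic function $f$ to the finite Taylor sum
$\sum_{\boldsymbol k}(\varDelta^{\boldsymbol k}f)(a)\,\nu^{\boldsymbol k}$, where the $\varDelta^{\boldsymbol k}f$ are
the divided derivatives \cite[Part II, Chapter II]{S}. This is multiplicative by the Leibniz rule.
Send the $\theta_i$ to the given odd functions. The resulting local morphisms glue, by uniqueness.
\end{proof}

It follows that finite products exist, and are obtained by juxtaposing coordinates.
Formulas such as $(g,h)\mapsto gh$ refer to points with values in an arbitrary super-manifold.

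\subsection{Differential forms}
On a chart with coordinates $z_i$, let $\Omega_X=\bigoplus_p\Omega_X^p$ be the free super-commutative
$\cO_X$-algebra on symbols $dz_i$ of degree $1$ and parity $|z_i|+1$.
In particular, \emph{the differential of an odd coordinate is an even polynomial variable.}
The operator $d=\sum_i dz_i\,\partial/\partial z_i$ is an odd derivation with $d^2=0$.
A morphism $u$ of charts acts on forms by $u^*dz_i=d\,u^*z_i$. This action commutes with $d$ by the chain rule,
which holds for polynomials and hence, by density, for all functions.
Thus $(\Omega_X,d)$ is defined, functorially, for every $X$. Restriction of forms always means pull-back.

Let $\g$ be a finite-dimensional Lie super-algebra with a homogeneous basis $(x_i)$. On $\Omega_X\otimes\g$ put
\[
d(ax)=(da)x,\qquad [ax,by]=(-1)^{|x||b|}ab\,[x,y].
\]
A \emph{$\g$-form} on $X$ is an odd global section $\omega=\sum_i\omega^ix_i$ of $\Omega^1_X\otimes\g$.
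It is \emph{flat} if $d\omega+\frac12[\omega,\omega]=0$. It is a \emph{coframe} if the $\omega^i$ form a basis of
$\Omega^1_X$. Even $\cO_X$-linear maps on $\cO_X\otimes\g$ will be extended $\Omega_X$-linearly.

\begin{lemma}\label{lem:bracket}
Suppose that the $\omega^i$ are part of a basis of $\Omega_X^1$. An even $\cO_X$-linear map
$\beta:\cO_X\otimes\g\to\cO_X\otimes\g'$ with $\beta[\omega,\omega]=[\beta\omega,\beta\omega]$
preserves brackets.
\end{lemma}

\begin{proof}
The map $B(x,y)=\beta[x,y]-[\beta x,\beta y]$ is super-skew-symmetric. Hence $B(x_i,x_i)=0$ for even $x_i$, and
\[
0=B(\omega,\omega)=\sum_{i<j}\pm2\,\omega^i\omega^jB(x_i,x_j)+\sum_{x_i\ \mathrm{odd}}(\omega^i)^2B(x_i,x_i).
\]
The monomials that appear are linearly independent over $\cO_X$.
\end{proof}

\subsection{The group $\Gamma_\g(X)$}
Consider the pairs $(\alpha,\omega)$ of an even $\cO_X$-linear automorphism $\alpha$ of $\cO_X\otimes\g$ and a
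$\g$-form $\omega$. They form a group under
\begin{equation}\label{eq:law}
(\alpha,\omega)(\beta,\eta)=(\beta\alpha,\ \beta\omega+\eta).
\end{equation}
Let $\Gamma_\g(X)$ be the set of those pairs which satisfy, for all $x,y\in\g$,
\begin{itemize}
\item[(G1)] $\alpha[x,y]=[\alpha x,\alpha y]$,
\item[(G2)] $d(\alpha x)+[\omega,\alpha x]=0$,
\item[(G3)] $d\omega+\frac12[\omega,\omega]=0$.
\end{itemize}

\begin{lemma}\label{lem:Gamma}
The set $\Gamma_\g(X)$ is a subgroup. Pull-back makes $\Gamma_\g$ a contravariant group-valued functor.
\end{lemma}

\begin{proof}
Adjoin to the global sections of $\Omega_X\otimes\g$ an odd element $D$, with $[D,\zeta]=d\zeta$ and $[D,D]=0$.
The group of all pairs acts on the resulting space from the right, by $\zeta\mapsto\alpha\zeta$ and
$D\mapsto D+\omega$. Conditions (G1), (G2) and (G3) say that a pair preserves the brackets
$[\zeta,\zeta']$, $[D,\zeta]$ and $[D,D]$, respectively. So they define a subgroup.
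Both these conditions and \eqref{eq:law} are compatible with pull-back.
\end{proof}

\section{Integration in the odd directions}\label{sec:key}

Let $S=S'\times\Bbbk^{0|1}$, with last coordinate $\theta$. We write $\equiv$ for congruence modulo the
multiples of $\theta$. Note that $d\theta\not\equiv0$; indeed, $\Omega_S/\theta\Omega_S$ is the polynomial
algebra $\Omega_{S'}[d\theta]$.

\begin{lemma}\label{lem:theta}
A section $\zeta$ of $\Omega_S\otimes\g$ with $\zeta\equiv0$ and $d\zeta\equiv0$ is zero.
\end{lemma}

\begin{proof}
Write $\zeta=\theta\zeta'$. Then $d\theta\cdot\zeta'\equiv d\zeta\equiv0$, so $\zeta'\equiv0$.
Since $\theta^2=0$, we get $\zeta=0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $\eta$ be a flat $\g$-form on an arbitrary super-manifold $S$.
\begin{itemize}
\item[(1)] Let $\omega$ be a flat $\g$-valued coframe on $X$. Every morphism $u_0:S_{\red}\to X$ with
$u_0^*\omega=\eta|_{S_{\red}}$ extends uniquely to a morphism $u:S\to X$ with $u^*\omega=\eta$.
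\item[(2)] A section $s$ of $\cO_S\otimes\g$ with $ds+[\eta,s]=0$ is determined by $s|_{S_{\red}}$.
\end{itemize}
\end{prop}

\begin{proof}
Unique local solutions glue, so we may suppose that $S$ and $X$ are charts.
We use induction on the number of odd coordinates of $S$. If there are none, there is nothing to prove.
Otherwise write $S=S'\times\Bbbk^{0|1}$ as above.

(1) By induction there is a unique solution $u'$ on $S'$, and any solution on $S$ must extend it.
Let $z_i$ be the coordinates of $X$. By Lemma \ref{lem:chart} the extensions $u$ of $u'$ are given by
\[
u^*z_i=u'^*z_i+\theta c_i,
\]
where $c_i$ is an arbitrary function on $S'$ of parity $|z_i|+1$.
Write $\omega=\sum_i dz_i\,w_i$. As $\omega$ is a coframe, the $w_i$ form a basis of $\cO_X\otimes\g$, with
$|w_i|=|z_i|$. We have
\[
u^*\omega\equiv\eta|_{S'}+d\theta\sum_i c_i\,u'^*w_i,\qquad \eta\equiv\eta|_{S'}+d\theta\,y
\]
for some odd section $y$ of $\cO_{S'}\otimes\g$.
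Hence exactly one choice of the $c_i$ gives $u^*\omega\equiv\eta$.
For this choice, flatness yields
\[
d(u^*\omega-\eta)=\tfrac12[\eta,\eta]-\tfrac12[u^*\omega,u^*\omega]\equiv0,
\]
and so $u^*\omega=\eta$ by Lemma \ref{lem:theta}.

(2) The equation is linear, so suppose $s|_{S_{\red}}=0$. By induction $s\equiv0$.
Then $ds=-[\eta,s]\equiv0$, and $s=0$ by Lemma \ref{lem:theta}.
\end{proof}

\section{Super Lie groups}\label{sec:groups}

This section checks that the classical Maurer--Cartan formulas hold in our setting.

\subsection{The Lie super-algebra and the adjoint action}
A \emph{super Lie group} is a group object $G$ among super-manifolds. We write $\mu$ for its product, $e$ for
its identity, and $\ms{SLG}$ for the category of these objects. The Lie group $G_{\red}$ is a subgroup of $G$.

For $x\in T_eG$, let $(\xi_xf)(g)$ be the derivative of $f(gk)$ along $x$ at $k=e$.
By associativity the vector field $\xi=\xi_x$ is left-invariant: $\mu^*\xi=\xi^{(2)}\mu^*$, where $\xi^{(i)}$
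denotes $\xi$ acting on the $i$-th factor of $G\times G$. Restricting this equation to $G\times\{e\}$ shows that
every left-invariant field is some $\xi_x$. Therefore $\xi_{[x,y]}=[\xi_x,\xi_y]$ makes $T_eG$ into a Lie
super-algebra $\g=\Lie(G)$, with even part $\Lie(G_{\red})$.

The fields $\xi_i=\xi_{x_i}$ give a basis of $T_eG$ and hence, by left translation, of every tangent space.
So there is a unique coframe $\omega_G=\sum_i\omega^ix_i$, the \emph{Maurer--Cartan form}, such that
\begin{equation}\label{eq:MC}
df=\sum_i\omega^i\,\xi_if
\end{equation}
for all local functions $f$. For a morphism $u:S\to G$, the form $\eta=u^*\omega_G$ is characterized by
\begin{equation}\label{eq:test}
d(u^*f)=\sum_i\eta^i\,u^*(\xi_if)\quad\text{for all } f,
\end{equation}
because the matrix $(\xi_iz_j)$ is invertible for local coordinates $z_j$.
A homomorphism $u:G\to G'$ satisfies $\xi_xu^*=u^*\xi_{\lambda x}$, where $\lambda=\Lie(u)$ is its tangent map
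at $e$. Hence $\lambda$ preserves brackets, and
\begin{equation}\label{eq:hom}
u^*\omega_{G'}=\Lie(u)\,\omega_G.
\end{equation}

Differentiating $h^{-1}kh$ in $k$ at $e$ gives the \emph{right adjoint action}, an even $\cO_G$-linear endomorphism
$\alpha_G$ of $\cO_G\otimes\g$. Its value at a point $h$ of $G_{\red}$ is written $x\mapsto x^h$.

\subsection{Multiplicativity}
A subscript $1$ or $2$ on a form or an operator will indicate its pull-back along the first or the second projection
$G\times G\to G$. We call a pair $\gamma=(\alpha,\omega)$ on $G$ \emph{multiplicative} if
$\mu^*\gamma=\gamma_1\gamma_2$, that is,
\begin{equation}\label{eq:mult}
\mu^*\alpha=\alpha_2\alpha_1,\qquad \mu^*\omega=\alpha_2\omega_1+\omega_2.
\end{equation}
Equivalently, $u\mapsto u^*\gamma$ is a group homomorphism on $\Mor(S,G)$ for every $S$.

\begin{prop}\label{prop:MC}
The pair $(\alpha,\omega)=(\alpha_G,\omega_G)$ is a multiplicative element of $\Gamma_\g(G)$.
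\end{prop}

\begin{proof}
The first equation of \eqref{eq:mult} is the chain rule applied to
$(gh)^{-1}k(gh)=h^{-1}(g^{-1}kg)h$. Since $\alpha$ is the identity at $e$, it also shows that $\alpha$ is invertible.

Write $\alpha_2x_i=\sum_ja_{ij}x_j$. Differentiating $gkh=gh\cdot h^{-1}kh$ in $k$ at $e$ gives
$\xi_i^{(1)}\mu^*f=\sum_ja_{ij}\,\mu^*(\xi_jf)$. Together with left invariance this yields
\[
d(\mu^*f)=\sum_i\omega_1^i\,\xi_i^{(1)}\mu^*f+\sum_j\omega_2^j\,\xi_j^{(2)}\mu^*f
=\sum_j\Big(\sum_i\omega_1^ia_{ij}+\omega_2^j\Big)\mu^*(\xi_jf).
\]
By \eqref{eq:test}, this is the second equation of \eqref{eq:mult}.

Applying $d$ to \eqref{eq:MC}, we find
\[
0=\sum_id\omega^i\,\xi_if+\sum_{i,j}(-1)^{|x_j||\omega^i|}\omega^j\omega^i\,\xi_j\xi_if
=\sum_i\big(d\omega+\tfrac12[\omega,\omega]\big)^i\,\xi_if,
\]
which proves (G3). Thus $\omega_1$, $\omega_2$ and $\mu^*\omega=\alpha_2\omega_1+\omega_2$ are flat.
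Expanding the flatness of the last, and using that of the first two, we obtain
\[
\tfrac12\big([\alpha_2\omega_1,\alpha_2\omega_1]-\alpha_2[\omega_1,\omega_1]\big)
+\sum_i(-1)^{|\omega^i|}\,\omega_1^i\,\big(d(\alpha_2x_i)+[\omega_2,\alpha_2x_i]\big)=0.
\]
The $\omega_1^i$ and $\omega_2^j$ together form a basis of $\Omega^1_{G\times G}$.
The first term is quadratic in the $\omega_1^i$, and the sum is bilinear in the $\omega_1^i$ and the $\omega_2^j$.
So each vanishes. The first gives (G1) by Lemma \ref{lem:bracket}, and the sum gives (G2).
\end{proof}

Evaluating (G2) on $G_{\red}$ at $e$ shows that the derivative of $h\mapsto x^h$ along $a\in\g_0$ is $[x,a]$.

\section{Category equivalence $\ms{SLG}\approx\ms{HCP}$}\label{sec:equivalence}

\subsection{The functor $\Phi$}
We use the definition of \cite[Definition 6.1]{HMT}.
If $\sV$ is a finite-dimensional analytic right module over a Lie group $F$, let $v\triangleleft a$ denote the
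derivative of $h\mapsto v^h$ along $a\in\Lie(F)$.

\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair} is such a pair $(F,\sV)$ together with a symmetric $F$-equivariant bilinear map
$[\ ,\ ]:\sV\times\sV\to\Lie(F)$ satisfying
\begin{equation}\label{eq:cubic}
v\triangleleft[v,v]=0,\qquad v\in\sV.
\end{equation}
A \emph{morphism} $(\phi,\psi):(F,\sV)\to(F',\sV')$ is a homomorphism $\phi$ of Lie groups together with a linear map
$\psi$ such that $\psi(v^h)=\psi(v)^{\phi(h)}$ and $[\psi v,\psi w]=\Lie(\phi)[v,w]$.
The resulting category is denoted by $\ms{HCP}$.
\end{definition}

For a super Lie group $G$, put $\Phi(G)=(G_{\red},\Lie(G)_1)$, with the adjoint action and the restricted bracket.
The bracket is equivariant by (G1), and $v\triangleleft[v,v]=[v,[v,v]]=0$. So $\Phi(G)$ is a Harish-Chandra pair.
Homomorphisms commute with conjugation, so $\Phi$ is a functor.

\begin{theorem}\label{thm:equivalence}
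$\Phi:\ms{SLG}\to\ms{HCP}$ is an equivalence of categories.
\end{theorem}

\begin{rem}
In \cite{HMT} tensor products are dualized without signs. The effect is to change the sign of the bracket of two odd
elements of $\Lie(G)$; cf.\ \cite[Section 3]{MS}. Changing the sign of $[\ ,\ ]$ is an automorphism of
$\ms{HCP}$, so the theorem is the same in either convention.
\end{rem}

\subsection{Construction of a super Lie group from a pair}\label{subsec:construction}
We first prove that $\Phi$ is essentially surjective. Let $(F,\sV)$ be a Harish-Chandra pair.
\medskip

\noindent\textbf{Step 1. The even factor.}
Put $\g=\Lie(F)\oplus\sV$, with $\sV$ odd. Extend the given brackets by $[v,a]=-[a,v]=v\triangleleft a$.
The group $F$ acts on $\g$, and for every $x\in\g$ the derivative of $k\mapsto x^k$ along $a\in\Lie(F)$ is $[x,a]$.

Differentiating $(x^k)^h=(x^h)^{h^{-1}kh}$ in $k$ gives $[x,a]^h=[x^h,a^h]$.
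As the bracket on $\sV$ is equivariant, $F$ preserves all brackets.
Differentiating this statement gives the Jacobi identity whenever one entry is even.
For three odd entries the Jacobi identity is the polarization of \eqref{eq:cubic}.
Thus $\g$ is a Lie super-algebra.

Let $\rho$ be the automorphism of $\cO_F\otimes\g$ given by the action, and put
\[
\gamma_F=(\rho,\omega_F).
\]
We have just seen (G1). Differentiating $x^{hk}=(x^h)^k$ in $k$ gives $\xi_a(\rho x)=[\rho x,a]$, which is (G2).
Proposition \ref{prop:MC} for $F$ gives (G3) and the second equation of \eqref{eq:mult}; the first holds because
$\rho$ is a right action. So $\gamma_F$ is a multiplicative element of $\Gamma_\g(F)$.
\medskip

\noindent\textbf{Step 2. The odd factors.}
For $v\in\sV$, define a pair $\gamma_v=(\alpha_v,\omega_v)$ on $\Bbbk^{0|1}$, with coordinate $t$, by
\[
\alpha_v=1-\ad(tv),\qquad \omega_v=dt\,v-\tfrac12\,t\,dt\,[v,v].
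\]
Since $\ad(tv)$ is an even derivation and $t^2=0$, the map $\alpha_v$ is invertible and satisfies (G1).
Remembering that $dt$ is even, we compute
\begin{align*}
d(\alpha_vx)+[\omega_v,\alpha_vx]
&=-dt\,[v,x]+dt\,[v,x]+t\,dt\,\big([v,[v,x]]-\tfrac12[[v,v],x]\big),\\
d\omega_v+\tfrac12[\omega_v,\omega_v]
&=-\tfrac12(dt)^2[v,v]+\tfrac12(dt)^2[v,v]+\tfrac12\,t\,(dt)^2\,[v,[v,v]].
\end{align*}
The first line vanishes by the Jacobi identity, and the second by \eqref{eq:cubic}.
So $\gamma_v\in\Gamma_\g(\Bbbk^{0|1})$.

Choose a basis $v_1,\dots,v_n$ of $\sV$, and let $G$ be the super-manifold $F\times\Bbbk^{0|n}$, with odd coordinates
$t_1,\dots,t_n$. Pull back $\gamma_F$ along the projection to $F$, and $\gamma_{v_i}$ along $t_i$.
Form the product
\begin{equation}\label{eq:product}
\gamma=(\alpha,\omega)=\gamma_F\,\gamma_{v_1}\cdots\gamma_{v_n}
\end{equation}
in the group $\Gamma_\g(G)$. Then $\gamma|_F=\gamma_F$. By \eqref{eq:law}, the form $\omega$ is congruent to
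$\omega_F+\sum_idt_i\,v_i$ modulo the nilpotent ideal $(t_1,\dots,t_n)$. Hence $\omega$ is a flat coframe.
\medskip

\noindent\textbf{Step 3. The group structure.}
For a super-manifold $S$, put
\[
\ms{P}(S)=\big\{(u_0,\delta)\in\Mor(S_{\red},F)\times\Gamma_\g(S)\ \big|\ u_0^*\gamma_F=\delta|_{S_{\red}}\big\}.
\]
Since $\gamma_F$ is multiplicative, this is a subgroup of the direct product. It is functorial in $S$.
We claim that the natural map
\begin{equation}\label{eq:points}
\Mor(S,G)\to\ms{P}(S),\qquad u\mapsto(u_{\red},\,u^*\gamma)
\end{equation}
is bijective. Let $(u_0,(\beta,\eta))\in\ms{P}(S)$. By Proposition \ref{prop:key} (1) there is exactly one $u$ with
$u_{\red}=u_0$ and $u^*\omega=\eta$. For $x\in\g$, both $(u^*\alpha)x$ and $\beta x$ solve $ds+[\eta,s]=0$, by (G2),
and they agree on $S_{\red}$. So $u^*\alpha=\beta$ by Proposition \ref{prop:key} (2). This proves the claim.

By Yoneda's lemma, $G$ becomes a super Lie group for which \eqref{eq:points} is a group isomorphism.
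Its first component shows that $G_{\red}=F$ as Lie groups. Its second shows that $\gamma$ is multiplicative.
\medskip

\noindent\textbf{Step 4. The pair of $G$.}
Both $\omega$ and $\omega_G$ are coframes, so $\omega=\lambda\omega_G$ for an even isomorphism
$\lambda:\cO_G\otimes\Lie(G)\to\cO_G\otimes\g$. Computing $\mu^*\omega$ from \eqref{eq:mult}, once for
$(\alpha_G,\omega_G)$ and once for $\gamma$, gives
\[
(\mu^*\lambda)(\alpha_{G,2}\,\omega_{G,1}+\omega_{G,2})=\alpha_2\lambda_1\,\omega_{G,1}+\lambda_2\,\omega_{G,2}.
\]
The terms in $\omega_{G,2}$ give $\mu^*\lambda=\lambda_2$. Restricting to $G\times\{e\}$, we see that $\lambda$ is
constant. The terms in $\omega_{G,1}$ then give $\lambda\alpha_G=\alpha\lambda$, so $\lambda$ is $F$-equivariant.
As $\omega$ and $\omega_G$ are flat, $\lambda$ preserves brackets by Lemma \ref{lem:bracket}.
Finally, both forms restrict to $\omega_F$ on $F$, the second by \eqref{eq:hom}, so $\lambda$ is the identity on
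$\Lie(F)$. Hence $\mathrm{id}_F$ and the odd part of $\lambda$ form an isomorphism $\Phi(G)\simeq(F,\sV)$.

\subsection{Completion of the proof}
It remains to prove that $\Phi$ is fully faithful.
Let $G$ and $G'$ be arbitrary super Lie groups, with pairs $(\alpha,\omega)$ and $(\alpha',\omega')$ as in
Proposition \ref{prop:MC}. Let $(\phi,\psi):\Phi(G)\to\Phi(G')$ be a morphism, and put
\[
\lambda=\Lie(\phi)\oplus\psi:\Lie(G)\to\Lie(G').
\]
Then $\lambda(x^h)=(\lambda x)^{\phi(h)}$ for $h\in G_{\red}$. By differentiation, $\lambda$ preserves the brackets
with an even entry. It preserves the others by Definition \ref{def:HCP}.
So $\lambda\omega$ is flat. By \eqref{eq:hom}, its restriction to $G_{\red}$ is $\phi^*\omega'$.
Proposition \ref{prop:key} (1) therefore gives a unique morphism of super-manifolds $u:G\to G'$ such that
\begin{equation}\label{eq:u}
u_{\red}=\phi,\qquad u^*\omega'=\lambda\omega.
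\end{equation}
Every homomorphism that induces $(\phi,\psi)$ satisfies \eqref{eq:u}, by \eqref{eq:hom}. Thus $\Phi$ is faithful.

We now show that $u$ is a homomorphism. For $x\in\Lie(G)$, both $(u^*\alpha')\lambda x$ and $\lambda\alpha x$ solve
$ds+[\lambda\omega,s]=0$, by (G2), and they agree on $G_{\red}$.
So $(u^*\alpha')\lambda=\lambda\alpha$ by Proposition \ref{prop:key} (2). It follows that
\[
\big(\mu'\circ(u\times u)\big)^*\omega'=(u^*\alpha')_2\,\lambda\omega_1+\lambda\omega_2
=\lambda(\alpha_2\omega_1+\omega_2)=(u\circ\mu)^*\omega'.
\]
The morphisms $\mu'\circ(u\times u)$ and $u\circ\mu$ agree on $G_{\red}\times G_{\red}$, because $\phi$ is a
homomorphism. By Proposition \ref{prop:key} (1) they are equal.
Comparing \eqref{eq:u} with \eqref{eq:hom} now gives $\Lie(u)=\lambda$, so $\Phi(u)=(\phi,\psi)$.
This proves Theorem \ref{thm:equivalence}. \qed

\medskip

The construction also yields the strong splitting obtained in \cite{HMT}.

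\begin{corollary}
As a super-manifold, a super Lie group $G$ is isomorphic to $G_{\red}\times\Bbbk^{0|n}$, where $n=\dim\Lie(G)_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:equivalence}, $G$ is isomorphic to the group built from $\Phi(G)$ in
Section \ref{subsec:construction}.
\end{proof}

\section{The quotient $G/H$}\label{sec:quotient}

\subsection{The theorem on $G/H$}
Let $H$ be a \emph{super Lie subgroup} of $G$. This means that we are given a homomorphism $H\to G$ which embeds
$H_{\red}$ as a closed Lie subgroup of $G_{\red}$ and is injective on $\Lie(H)_1$.

We use the following classical result \cite[Part II, Chapter IV, Section 5]{S}.
The space $Q=G_{\red}/H_{\red}$, with the quotient topology, is a manifold, and $\pi:G_{\red}\to Q$ is a principal
$H_{\red}$-bundle. That is, $Q$ is covered by open sets $U$ admitting a \emph{trivialization}, a right
$H_{\red}$-equivariant isomorphism $U\times H_{\red}\to\pi^{-1}(U)$ over $U$.

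For $U\subset Q$ open, let $G_U$ be the open super-submanifold of $G$ on $\pi^{-1}(U)$.
Its underlying set is stable under $H_{\red}$, so the product restricts to a right action $G_U\times H\to G_U$.
Define a sheaf on $Q$ by
\begin{equation}\label{eq:invariants}
\cO_{G/H}(U)=\big\{f\in\cO_G(\pi^{-1}(U))\ \big|\ f(gh)=f(g)\ \text{on}\ G_U\times H\big\}.
\end{equation}
Put $G/H=(Q,\cO_{G/H})$. Let $\Pi:G\to G/H$ consist of $\pi$ and the inclusion $\cO_{G/H}\subset\pi_*\cO_G$.

\begin{rem}
This is the sheaf of \cite[Definition 7.2]{HMT}. There $f$ is required to be invariant under right translation by
$H_{\red}$ and under $\hy(H)$, the space of linear forms on $\cO_{H,e}$ that kill a power of the maximal ideal.
The second requirement means that each $a\in\hy(H)$, applied to the variable $h$ of $f(gh)$, gives $a(1)f(g)$.
In other words, $f(gh)$ and $f(g)$ have the same Taylor series, hence the same germ, at every point of
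$\pi^{-1}(U)\times\{e\}$. Invariance under $H_{\red}$ carries this equality to all points of $G_U\times H$, which is
\eqref{eq:invariants}. Conversely, \eqref{eq:invariants} implies both requirements.
\end{rem}

\begin{theorem}\label{thm:quotient}
The following hold.
\begin{itemize}
\item[(1)] $G/H$ is a super-manifold, and all tangent maps of $\Pi$ are surjective.
In the category of super-manifolds, $\Pi$ is a co-equalizer of the product and the projection
$G\times H\rightrightarrows G$.
\item[(2)] Every trivialization $\tau_0:U\times H_{\red}\to\pi^{-1}(U)$ is the reduction of a right $H$-equivariant
isomorphism $\tau:(G/H)|_U\times H\to G_U$ such that $\Pi\circ\tau$ is the first projection.
\end{itemize}
\end{theorem}

\subsection{Proof of the theorem}

\begin{lemma}\label{lem:iso}
A morphism $u$ of super-manifolds is an isomorphism if $u_{\red}$ is an isomorphism and all tangent maps of $u$ are
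bijective on the odd parts.
\end{lemma}

\begin{proof}
It suffices to show that $u^*$ is bijective on stalks. In a stalk $A$, let $I$ be the ideal generated by the odd
elements. Then $I$ is nilpotent, and $\bigoplus_jI^j/I^{j+1}$ is the exterior algebra on the finite free $A/I$-module
$I/I^2$. Modulo the maximal ideal, this module is the dual of the odd tangent space.
The map $u^*$ is bijective on $A/I$ by the first hypothesis, and on $I/I^2$ by the second and Nakayama's lemma.
So it is bijective on each $I^j/I^{j+1}$, and hence on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Given $\tau_0$, let $s=\tau_0(-,e):U\to G_{\red}$. By Lemma \ref{lem:chart} we can choose a morphism
$\sigma:\Bbbk^{0|r}\to G$ through $e$ whose tangent map is an isomorphism onto a complement of $\Lie(H)_1$ in
$\Lie(G)_1$. Put $Y=U\times\Bbbk^{0|r}$, and define
\[
\tau:Y\times H\to G_U,\qquad \tau(q,t,h)=s(q)\,\sigma(t)\,h.
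\]
This is right $H$-equivariant, and $\tau_{\red}=\tau_0$.
Its odd tangent map at $(q,0,e)$ is the isomorphism $T_0\Bbbk^{0|r}\oplus\Lie(H)_1\to\Lie(G)_1$ followed by left
translation by $s(q)$. By equivariance the odd tangent map is bijective at every point.
So $\tau$ is an isomorphism, by Lemma \ref{lem:iso}.

For $W\subset U$ open, $\tau$ identifies $\cO_{G/H}(W)$ with the functions $f$ on $Y|_W\times H$ that satisfy
$f(y,hh')=f(y,h)$. Setting $h=e$ shows that these are exactly the pull-backs of functions on $Y|_W$.
We obtain an isomorphism $(G/H)|_U\simeq Y$ which is the identity on $U$, and under which $\Pi\circ\tau$ is the
projection. This proves (2). Since such sets $U$ cover $Q$, it also proves that $G/H$ is a super-manifold and that the
tangent maps of $\Pi$ are surjective.

By \eqref{eq:invariants}, the two composites $G\times H\rightrightarrows G\to G/H$ agree.
Let $u:G\to Z$ be any morphism with the same property. Its underlying map factors uniquely and continuously through
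$Q$. The pull-back under $u$ of each local function on $Z$ satisfies the condition in \eqref{eq:invariants}.
Hence $u$ factors uniquely through $\Pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF}
C.~Carmeli, R.~Fioresi,
\emph{Superdistributions, analytic and algebraic super Harish-Chandra pairs},
Pacific J. Math. \textbf{263} (2013), 29--51.

\bibitem{DM}
P.~Deligne, J.~W.~Morgan,
\emph{Notes on supersymmetry (following Joseph Bernstein)},
in: Quantum fields and strings: a course for mathematicians, Vol.~1, Amer. Math. Soc., 1999, 41--97.

\bibitem{DK}
J.~J.~Duistermaat, J.~A.~C.~Kolk,
\emph{Lie groups}, Universitext, Springer, 2000.

\bibitem{FLV}
R.~Fioresi, M.~A.~Lled\'o, V.~S.~Varadarajan,
\emph{The Minkowski and conformal superspaces},
J. Math. Phys. \textbf{48} (2007), 113505.

\bibitem{G1}
F.~Gavarini,
\emph{Global splittings and super Harish-Chandra pairs for affine supergroups},
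Trans. Amer. Math. Soc. \textbf{368} (2016), 3973--4026.

\bibitem{G2}
F.~Gavarini,
\emph{A new equivalence between super Harish-Chandra pairs and Lie supergroups},
Pacific J. Math. \textbf{306} (2020), 451--485.

\bibitem{HMT}
M.~Hoshi, A.~Masuoka, Y.~Takahashi,
\emph{Hopf-algebraic techniques applied to super Lie groups over a complete field},
arXiv:1706.02839.

\bibitem{Kostant}
B.~Kostant,
\emph{Graded manifolds, graded Lie theory, and prequantization},
Lecture Notes in Math. 570, Springer, 1977, 177--306.

\bibitem{Koszul}
J.-L.~Koszul,
\emph{Graded manifolds and graded Lie algebras},
in: Proceedings of the international meeting on geometry and physics (Florence, 1982), Pitagora, 1983, 71--84.

\bibitem{M1}
A.~Masuoka,
\emph{Harish-Chandra pairs for algebraic affine supergroup schemes over an arbitrary field},
Transform. Groups \textbf{17} (2012), 1085--1121.

\bibitem{M2}
A.~Masuoka,
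\emph{Principal bundles in supersymmetry},
arXiv:2610.25811.

\bibitem{MS}
A.~Masuoka, T.~Shibata,
\emph{On functor points of affine supergroups},
J. Algebra \textbf{503} (2018), 534--572; arXiv:1505.06558.

\bibitem{O}
D.~Ostermayr,
\emph{Automorphism supergroups of supermanifolds},
arXiv:1504.02653.

\bibitem{P}
A.~Polishchuk,
\emph{De Rham cohomology for supervarieties},
arXiv:2305.01858.

\bibitem{S}
J.-P.~Serre,
\emph{Lie algebras and Lie groups}, 2nd ed., Lecture Notes in Math. 1500, Springer, 1992.

\bibitem{Sh}
R.~W.~Sharpe,
\emph{Differential geometry: Cartan's generalization of Klein's Erlangen program},
Graduate Texts in Math. 166, Springer, 1997.

\bibitem{V}
E.~G.~Vishnyakova,
\emph{On complex Lie supergroups and split homogeneous supermanifolds},
Transform. Groups \textbf{16} (2011), 265--285.

\bibitem{Vo}
Th.~Voronov,
\emph{On a non-Abelian Poincar\'e lemma},
Proc. Amer. Math. Soc. \textbf{140} (2012), 2855--2872; arXiv:0905.0287.

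\end{thebibliography}

\end{document}
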